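\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathcal B}
\newcommand{\ls}{\lambda^{\sharp}}
\newcommand{\lfo}{\lambda_{FO}}

\begin{document}
\title{A Furuta--Ohta Invariant For Every Homology $S^1\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth homology $S^1\times S^3$. Its Furuta--Ohta invariant has been defined only when the Alexander polynomial of $X$ has no root on the unit circle. We remove this restriction. After a correction by the Alexander polynomial, the invariant is additive and is preserved by ribbon homology cobordisms, so it gives a homomorphism from the $0$-concordance monoid of $2$-knots onto $\frac14\Z$. We compute the Furuta--Ohta invariant of the double of a $2$-handlebody in closed form. This proves the orientation reversal conjecture of Ruberman and Saveliev for such doubles, though not in general.
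\end{abstract}

\tableofcontents

\noindent\textbf{Notations and conventions}. Manifolds are smooth, compact and oriented. We write $G=SU(2)$ for the unit quaternions, $\g$ for its Lie algebra, $T=\{e^{i\theta}\}$ and $S=T/\pm1\subset SO(3)$. Connections are of class $L^2_l$ with $l\geq3$, on the trivial $G$-bundle. Equivariant cohomology has rational coefficients.

A \emph{homology $S^1\times S^3$} is a closed $4$-manifold $X$ with the integral homology of $S^1\times S^3$, together with a generator $t\in H_1(X;\Z)$. We give $-X$ the same generator. The Alexander polynomial $\Delta_X$ is the order of the $\Q[t^{\pm1}]$-module $H_1(\widetilde X;\Q)$, where $\widetilde X$ is the infinite cyclic cover. We call $X$ \emph{admissible} if $\Delta_X$ has no root on the unit circle, and a \emph{$\Z[\Z]$-homology $S^1\times S^3$} if $\widetilde X$ has the integral homology of $S^3$.

For a Laurent polynomial $\Delta$ with $\Delta(1)\neq0$, let $z(\Delta)$ be the number of zeros minus the number of poles in the open unit disc, and put
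\[\alpha(\Delta)=\frac{\Delta'(1)}{\Delta(1)}-z(\Delta).\]
This is additive under products and vanishes on units. We set $\alpha(X)=\alpha(\Delta_X)$. It is an integer, since $\Delta_X$ can be chosen integral with $\Delta_X(1)=1$.

\section{Introduction}

In this paper, we study the count of flat $SU(2)$ connections on a homology $S^1\times S^3$. Furuta and Ohta \cite{fo} introduced this count, $\lfo$, as a four dimensional version of the Casson invariant. They assumed $X$ to be a $\Z[\Z]$-homology $S^1\times S^3$. Lin, Ruberman and Saveliev \cite{lrs1} and Ma \cite{ma} later weakened the assumption to admissibility. For other $X$, irreducible flat connections can accumulate at reducible ones, and the count depends on the perturbation. The Seiberg--Witten counterpart $\lambda_{SW}$ of Mrowka, Ruberman and Saveliev \cite{mrs} has no such restriction, and Ma \cite{ma} pointed out that a generalization of $\lfo$ is needed.

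\medskip\noindent\textbf{The invariant}. A \emph{ribbon homology cobordism} from $X$ to $X'$ is a cobordism $W$, built from $X\times[0,1]$ by attaching $1$- and $2$-handles, with $H_*(W,X;\Z)=0$. The chosen generators are required to agree in $H_1(W;\Z)$. Such cobordisms generate the relation of \emph{ribbon equivalence}. A \emph{circle sum} of $X_1$ and $X_2$ is a surgery on $X_1\#X_2$ along a loop $t_1t_2^{-1}$, where $t_i$ is a loop in $X_i$ representing its generator.

\begin{theorem}(Theorem \ref{main})
There is a universal sign $\varepsilon=\pm1$, and an invariant $\ls(X)\in\frac14\Z$ defined for every homology $S^1\times S^3$, such that\\
(1) $\ls(X)=\lfo(X)-\frac{\varepsilon}{4}\alpha(X)$ if $X$ is admissible; in particular $\ls=\lfo$ if $\Delta_X=1$;\\
(2) $\ls$ is preserved by ribbon equivalence;\\
(3) $\ls$ is additive under circle sums.
\end{theorem}

\noindent\textbf{Knotted spheres}. Surgery on a $2$-knot $\mathcal K\subset S^4$ gives a homology $S^1\times S^3$, whose invariant we denote by $\ls(\mathcal K)$. Two $2$-knots are \emph{$0$-concordant}, in Melvin's sense, if they are joined by a concordance whose regular levels are unions of spheres.

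\begin{theorem}(Theorem \ref{knots})
$\ls$ is a homomorphism from the $0$-concordance monoid of $2$-knots onto $\frac14\Z$.
\end{theorem}

\noindent\textbf{Orientation reversal}. Ruberman and Saveliev \cite{rs} conjectured that $\lfo(X)=0$ whenever a $\Z[\Z]$-homology $S^1\times S^3$ has an orientation reversing diffeomorphism fixing $t$. The basic examples with such a symmetry are doubles.

\begin{theorem}(Theorem \ref{doubles})
Let $X$ be the double of a $4$-manifold which has the homology of a circle and only handles of index at most $2$. If $X$ is admissible, then $\lfo(X)=\frac{\varepsilon}{4}\alpha(X)$. In particular, the conjecture holds for these doubles.
\end{theorem}

\begin{remark}
Theorem \ref{doubles} proves the conjecture for a larger class, but we do not prove it in general. We also do not compare $\ls$ with $\lambda_{SW}$.
\end{remark}

\noindent\textbf{Comparisons with earlier work}. Correcting a count by linear data along the reducible locus is a familiar device; see Boden--Herald \cite{bh}. Our choice of correction is modelled on the weights in Taubes' end-periodic theory \cite{ta}. That surgery on a circle imposes a holonomy condition is due to Donaldson \cite{d2}. Daemi, Lidman, Vela-Vick and Wong \cite{dlvw} used this, and the degree argument of Gerstenhaber--Rothaus \cite{gr}, for ribbon cobordisms between $3$-manifolds. We need a version which holds at degenerate reducibles. We obtain it by deforming matching conditions, as in Manolescu \cite{man}, with the Chern--Weil identity keeping every solution flat.

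Earlier obstructions to $0$-concordance come from Seifert solids (Sunukjian \cite{s2}, Dai--Miller \cite{dm}) and from Alexander ideals (Joseph \cite{jo}); see Remark \ref{ex}.

\medskip\noindent\textbf{Content of the paper}: In section 2, we define a count of free orbits for equivariant Fredholm sections. In section 3, we cut the anti-self-duality equation along $S^3$ and $S^1\times S^2$. In section 4, we compute the count for word maps. In section 5, we prove the main theorem, and in section 6 we give applications. The appendix contains two linear lemmas.

\section{Counting free orbits}

We use the Euler number of an oriented Fredholm section of index zero, localized at a compact open subset of its zero set; see \cite{cms}.

\begin{definition}
A \emph{model} is an $SO(3)$-equivariant Fredholm section $s$ of a Hilbert bundle $E\to\B$ with compact zero set, considered near that set. Its determinant line is oriented along the zero set, up to one overall sign. We require that every stabilizer be trivial, conjugate to $S$, or all of $SO(3)$, and that $S$ act on tangent spaces and fibres with weights $0,\pm1$.
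\end{definition}

Suppose that $s$ has index $3$, and that an equivariant map $x:\B\to G$ identifies the zeros having nontrivial stabilizer with $G$. We call these zeros \emph{reducible}. Consider the reducible zero $x=e^{i\theta}$, $0<\theta<\pi$. Let $D_\theta$ be the linearization of $s$ between the parts of nonzero weight, with the domain taken modulo the tangent space of the orbit. The action of $S$ makes $D_\theta$ complex linear. Let $K_m(\theta_0)$ be the space of $(m-1)$-jets at $\theta_0$ of curves $u(\theta)$ with
\[D_\theta u(\theta)=O((\theta-\theta_0)^m).\]

\begin{definition}
Such a model is \emph{tame} if $s$ is transverse at the reducible zeros $x=\pm1$, its restriction to the $S$-fixed locus is transverse, and $\dim K_m(\theta_0)$ is bounded in $m$ for each $\theta_0$. We fix the overall sign by requiring $dx:\ker ds\to\g$ to preserve orientation at $x=1$.
\end{definition}

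For a tame model, $D_\theta$ has index zero and is invertible near $0$ and $\pi$. By the Smith normal form, its determinant vanishes at $\theta_0$ to order $\lim_m\dim K_m(\theta_0)$. So it has finitely many zeros $\theta_j$, of finite orders $\mu_j$.

A \emph{correction} is a smooth family $B_\theta$ of finite rank complex linear operators, compactly supported in $(0,\pi)$, such that every $D_\theta+B_\theta$ is invertible. The function
\[q_B(\theta)=\det\big((D_\theta+B_\theta)^{-1}D_\theta\big)\]
equals $1$ near both ends, and is the product of $\prod_j(\theta-\theta_j)^{\mu_j}$ with a nowhere vanishing function. We call $B$ \emph{preferred} if $q_B$ has winding number zero after each $\theta-\theta_j$ is replaced by $\theta-\theta_j+i0$. Since the determinant identifies $\pi_1GL_n(\C)$ with $\Z$, preferred corrections exist and any two are homotopic through corrections.

Add to $s$ a $C^0$-small equivariant perturbation of finite rank which vanishes on the $S$-fixed locus and near the two fixed zeros, and which changes $D_\theta$ by a preferred correction. For example, take $B_\theta v$ in a normal coordinate $v$, cut off in a thin tube. Now $G$ is cut out transversely, so the remaining zeros form a compact set with a free action. Let $\nu(s)\in\Z$ be the Euler number of its quotient.

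\begin{lemma}\label{nu}
The number $\nu(s)$ is independent of choices. Both tameness and $\nu$ are preserved by\\
(a) a homotopy of models along which the zero set, the kernels and the spaces $K_m$ are constant;\\
(b) restriction to an invariant submanifold $\B_0$ containing the zeros, and a subbundle $E_0\subset E|_{\B_0}$ containing $s(\B_0)$, provided $ds:T\B/T\B_0\to E/E_0$ is invertible at the zeros.
\end{lemma}
\begin{proof}
Two perturbations with the same correction are joined linearly, and a homotopy of corrections lifts to a homotopy of perturbations. Throughout, $G$ stays transverse and no other reducible zero appears. So the free zeros stay compact and their Euler number is constant.

Transversality is determined by kernels and indices, so (a) and (b) preserve tameness. In (a), extend a preferred correction over the homotopy. As the $\theta_j$ and $\mu_j$ are constant, it stays preferred, and the same argument applies. In (b), extend $E_0$ and a perturbation with values in $E_0$ from $\B_0$ to a neighbourhood. The zeros stay in $\B_0$, which is cut out transversely by $s$ modulo $E_0$. The linearizations are block triangular, so $q_B$ is unchanged.
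\end{proof}

We call two models \emph{equivalent} if they are related by steps (a) and (b). The condition on $K_m$ is imposed only when these spaces are defined.

\section{Cutting the anti-self-duality equation}

For a closed connected $4$-manifold $N$, let $\M(N)$ be the section $F^+$ over the space of connections modulo based gauge transformations. By the Chern--Weil identity $\|F^+\|=\|F^-\|$, its zero set is $\mathrm{Hom}(\pi_1N,G)$. By Donaldson \cite{d1}, its determinant line is orientable over the whole connected configuration space. Thus $\M(N)$ is a model.

\begin{proposition}\label{tame}
If $X$ is a homology $S^1\times S^3$, then $\M(X)$ is tame, with $x$ the holonomy along $t$. The number $\nu(X)=\nu(\M(X))$ is independent of the metric, and $\nu(X)=4\lfo(X)$ if $X$ is admissible.
\end{proposition}
\begin{proof}
The reducible zeros are the abelian representations, which $x$ identifies with $G$. Both transversality conditions hold because $b^+(X)=0$. At a flat connection, Stokes' theorem gives $\|d_Au\|^2=2\|d_A^+u\|^2$. Hence
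\[K_m(\theta_0)=H^1\big(X;\C[\tau]/\tau^m\big),\qquad t\text{ acting by }e^{2i(\theta_0+\tau)}.\]
This is independent of the metric, and has bounded dimension because $\Delta_X\neq0$. Lemma \ref{nu}(a) gives the independence of the metric.

If $X$ is admissible, all $K_m$ vanish and $B=0$ is preferred. Then $\nu(X)$ is the signed count of irreducible solutions for a small generic perturbation. This is $4\lfo(X)$ by definition, once the orientation of $SO(3)$ is fixed suitably.
\end{proof}

\subsection{The decoupling homotopy}
Let $N=N_1\cup_\Sigma N_2$, with a product metric near $\Sigma$. We consider two cases.

(i) $\Sigma=S^3$, and the base point lies on $\Sigma$.

(ii) $\Sigma$ is a union of copies of $S^1\times S^2$, the base point lies in $N_1$, and $N_2$ is a union of copies of $S^1\times D^3$ or of $D^2\times S^2$.

\noindent We work near the flat connections with trivial holonomy on $\Sigma$. Each of them has a representative in the convex set $\mathcal C$ of connections which vanish near $\Sigma$ and, in case (ii), on $N_2$.

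The coclosed $\g$-valued $1$-forms on $\Sigma$ split as $H\oplus L_+\oplus L_-$, where $H$ is the harmonic part and $L_\pm$ are the two spectral subspaces of $*d$. Let $|\cdot|$ be the $L^2_{1/2}$ norm on $L_+\oplus L_-$ defined by $|{*d}|$. We label $L_\pm$ so that a $1$-form $u$ on $N_1$ with boundary value $h+b_++b_-$ satisfies
\[\|d^-u\|^2-\|d^+u\|^2=|b_-|^2-|b_+|^2.\]
On $N_2$ the opposite sign holds.

Consider pairs $(A,A')$ of connections on $N_1,N_2$ whose pull-backs to $\Sigma$ are small and coclosed. Write these pull-backs as $h+b$ and $h'+b'$. Divide by the based pairs of gauge transformations with equal and locally constant boundary values. For $0\leq r\leq1$, define a section over the quotient by
\begin{equation}\label{sr}
s_r(A,A')=\big(F_A^+,\ F_{A'}^+,\ b_--rb'_-,\ b'_+-rb_+,\ h-h'\big).
\end{equation}

\begin{lemma}\label{decouple}
The sections $\M(N)$ and $s_0$ are related by steps (a) and (b), near the flat connections considered. This remains true if the logarithms of the holonomies along finitely many based loops are adjoined to both. The resulting identification of determinant lines extends continuously over $\mathcal C$.
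\end{lemma}
\begin{proof}
The last three components of $s_1$ transversely cut out the pairs with equal pull-backs. By the slice theorem on $\Sigma$ and Lemma \ref{broken}, $s_1$ is related to $\M(N)$ by steps (b), with the same kernels and cokernels over all of $\mathcal C$.

By Lemma \ref{aps}, the linearization of $s_0$ is Fredholm over $\mathcal C$. By the same lemma, $b_+$ and $b'_-$ are controlled by the interior equations and lower order norms. So the elliptic estimate for $s_0$ gives one for every $s_r$. A path of semi-Fredholm operators has constant index, so all these linearizations are Fredholm.

It remains to study the zeros. Let $\delta$ bound the boundary values in $C^0$, and put $\|F\|^2=\|F_A\|^2+\|F_{A'}\|^2$. Since $h\wedge h=0$, the curvature of $h+b$ is $db+O(\delta)b$. Extend $\phi=b_+-b_-$ into a collar with $\|\phi\|_{L^2_1}\leq C|b|$, and use a gauge in which $A$ is bounded there. By the Bianchi identity,
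\[(1-C\delta)|b|^2\leq\Big|\int_\Sigma\langle F_A\wedge\phi\rangle\Big|
=\Big|\int_{N_1}\langle F_A\wedge d_A\phi\rangle\Big|\leq C\|F_A\|\,|b|.\]
The same holds on $N_2$. For small $\delta$ we get
\begin{equation}\label{trace}|b|+|b'|\leq C\|F\|.\end{equation}
Each cubic term of the Chern--Simons functional of $h+b$ contains $b$ at least twice. Adding the Chern--Weil identities of $N_1$ and $N_2$ therefore gives
\[\|F\|^2=2\|F^+\|^2+\big(|b_-|^2-|b'_-|^2\big)+\big(|b'_+|^2-|b_+|^2\big)+O(\delta)\big(|b|^2+|b'|^2\big).\]
Put $e=|b_--rb'_-|+|b'_+-rb_+|$. As $r\leq1$, each of the two differences is at most $Ce(e+|b|+|b'|)$. Using (\ref{trace}) to absorb the last term, we obtain
\begin{equation}\label{energy}\|F\|+|b|+|b'|\leq C\big(\|F^+\|+e\big).\end{equation}
Thus the zeros of $s_r$ are the flat pairs with $h=h'$, for every $r$.

At a flat connection in $\mathcal C$, the same argument proves (\ref{trace}) and (\ref{energy}) for a tangent vector $u$, with $d_Au$ in place of $F$. So $ds_r(u)=0$ exactly when $u$ is closed on both pieces and $h=h'$. Applied to a curve $u(\theta)$, it gives the same statement modulo $(\theta-\theta_0)^m$, because the vanishing of Taylor coefficients can be tested in a weaker norm. Hence the kernels and the $K_m$ are independent of $r$.

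Holonomies are defined for pairs $(A,A')$, since our gauge transformations agree on $\Sigma$. They do not involve $r$, so adjoining them does not affect the argument.
\end{proof}

\subsection{Surgeries and connected sums}
Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be disjoint framed circles in a closed $4$-manifold $M$, and let $M_\gamma$ be the result of surgery on them. Let $\M(M,\gamma)$ be the model $(F^+,\log\mathrm{hol}_\gamma)$. Up to step (a), it depends only on the based homotopy classes of the $\gamma_i$. Indeed, homotopic loops give the same holonomy on flat connections, and the same linearized holonomy modulo $(\theta-\theta_0)^m$ on forms closed to that order. So we can interpolate linearly.

\begin{proposition}\label{surgery}
$\M(M_\gamma)$ is equivalent to $\M(M,\gamma)$.
\end{proposition}
\begin{proof}
Apply case (ii) of Lemma \ref{decouple} to both, with the same $N_1$. The intersection form of $N_2$ is zero. By Lemma \ref{aps} and Stokes' theorem, the section $(F^+_{A'},b'_+)$ is transverse at $A'=0$, with kernel $H^1(N_2;\g)$.

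For $D^2\times S^2$, its only nearby zero is $A'=0$. For $S^1\times D^3$, its nearby zeros are the flat connections $A'=h'$, and the holonomy equations transversely force $h'=0$. So step (b) reduces both models to the section $(F_A^+,b_-,h)$ on $N_1$. The determinant lines are identified over the connected set $\mathcal C$, which is the same for $M$ and $M_\gamma$. Hence the two orientations agree up to one overall sign.
\end{proof}

\begin{proposition}\label{sum}
Let $M=M_1\#M_2$. There are models $s_i$ over $\B_i$, equivalent to $\M(M_i)$ and carrying the holonomies of loops in $M_i$, such that $\M(M,\gamma)$ is equivalent to the section $(s_1,s_2,\log\gamma)$ over $\B_1\times\B_2$. Here each $\gamma_j$ is evaluated as a word in loops of $M_1$ and $M_2$.
\end{proposition}
\begin{proof}
Apply case (i) of Lemma \ref{decouple}. Now $H=0$, and our gauge transformations are trivial on $\Sigma$. So at $r=0$ the section (\ref{sr}) is the product of two sections, one for each punctured $M_i$. If one summand is $S^4$, its section has a single transverse zero by Lemma \ref{aps}. This shows that the factor belonging to $M_i$ is equivalent to $\M(M_i)$. Orientations are compared over $\mathcal C$ as before.
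\end{proof}

\section{Word maps}

Let $\mathsf F$ be the free group on $x,y_1,\dots,y_k$, and let $w_i=c_iy_i$ with $c_i\in[\mathsf F,\mathsf F]$. Let $A(t)$ be the matrix of Fox derivatives $\partial w_i/\partial y_j$, evaluated at $x=t$, $y=1$. Then $A(1)=I$.

The word map $w:G\times G^k\to G^k$ defines a model $\log w$, whose reducible zeros are $G\times\{1\}$. Since $\mathrm{Ad}(e^{i\theta})$ acts on $\C j\subset\g$ by $e^{2i\theta}$, we have $D_\theta=A(e^{2i\theta})$. So this model is tame. We denote its count by $\nu(w)$.

\begin{proposition}\label{word}
There is a universal sign $\varepsilon$ with $\nu(w)=\varepsilon\,\alpha(\det A)$.
\end{proposition}
\begin{proof}
Let $\eta\in H^3_{SO(3)}(G)$ be the image of the Thom class of the point $1$. The forgetful map $H^3_{SO(3)}(G\times G)\to H^3(G\times G)$ is injective, so $\eta$ is primitive. Thus for equivariant maps $u,v$ from any $S$-space to $G$,
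\begin{equation}\label{prim}(uv)^*\eta=u^*\eta+v^*\eta.\end{equation}

Put $P=T\times G^k$. The group $S$ acts freely outside $P_0=T\times T^k$, and $w=y$ on $P_0$. Let $Q$ be the union of two copies of $P$ along $P_0$. Define $\Phi:Q\to G^k$ to be $w$ on the first copy and $y$ on the second. The folding map $Q\to P$ splits the restriction to the second copy, so
\[H^*_S(Q)=H^*_c\big((P\setminus P_0)/S\big)\oplus H^*_S(P).\]
The quotient $(P\setminus P_0)/S$ is an orientable manifold of dimension $3k$. Let $\int$ denote projection to the first summand followed by integration. We compute
\[I(w)=\int\Phi^*(\eta_1\cdots\eta_k)\]
in two ways.

\emph{Step 1: localization at the zeros.} Perturb $w$ by a preferred correction. This is a homotopy fixed on $P_0$, so $I(w)$ is unchanged. Now $\Phi^{-1}(1)$ is the disjoint union of the circle $T\times\{1\}$ and a compact free set in the first copy. The class $\eta_1\cdots\eta_k$ comes from the Thom class of $1\in G^k$, so $I(w)$ is a sum of two contributions.

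The conjugation map $SO(3)/S\times T\to G$ has degree two. Hence the free set contributes $2\nu(w)$, for the appropriate orientation.

The contribution of the circle depends only on the germ of $\Phi$ along it, up to equivariant homotopies which are fixed on $P_0$ and create no zeros. In logarithmic coordinates we may replace the germ by its linearization. This is determined by a loop in $GL_k(\C)$. Over $[0,\pi]$, the determinant of this loop winds as $\det A(e^{2i(\theta+i0)})$ does, that is, $z(\det A)$ times. The other half of the loop is determined by Weyl symmetry. So there is a function $\psi:\Z\to\Q$, depending only on $k$, with
\begin{equation}\label{first}I(w)=2\nu(w)+\psi\big(z(\det A)\big).\end{equation}

\emph{Step 2: additivity.} For $c\in[\mathsf F,\mathsf F]$, let $\tilde c:Q\to G$ be $c$ on the first copy and $1$ on the second. Put $d(c)=\tilde c^{\,*}\eta$. By (\ref{prim}), $d$ is a homomorphism, invariant under conjugation by $\mathsf F$. It therefore factors through
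\[[\mathsf F,\mathsf F]/[\mathsf F,[\mathsf F,\mathsf F]]=\wedge^2\Z^{k+1}.\]
Also by (\ref{prim}), $d(c)$ vanishes on each copy of $P$. Hence $d(c)d(c')=0$ for all $c,c'$.

We have $\Phi^*\eta_i=d(c_i)+y_i^*\eta$, and $\int$ kills classes pulled back by the folding map. Expanding the product shows that $I(w)$ is an additive function of $(c_1,\dots,c_k)\in(\wedge^2\Z^{k+1})^k$. So is $(\det A)'(1)=\mathrm{tr}\,A'(1)$, which is the sum over $i$ of the coefficient of $x\wedge y_i$ in $c_i$.

\emph{Step 3: the constants.} Taking $w=y$ gives $\psi(0)=0$. Next let one $c_i$ be the commutator of two generators, and the others trivial. The equations $w=1$ then force $y=1$, so $\nu(w)=0$. Here $\det A=t$ if $c_i=xy_ix^{-1}y_i^{-1}$, and $\det A=1$ for the other basis elements of $\wedge^2\Z^{k+1}$. By (\ref{first}) and Step 2,
\[I(w)=\psi(1)\,(\det A)'(1)\]
for every $w$. The system $w_1=x^my_1x^{-m}$, $w_i=y_i$ for $i>1$, now gives $\psi(m)=m\psi(1)$. Therefore $2\nu(w)=\psi(1)\,\alpha(\det A)$.

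Finally take $w_1=y_1^2xy_1^{-1}x^{-1}$ and $w_i=y_i$ for $i>1$. Then $\det A=2-t$ and $\alpha=-1$. In an irreducible solution $y_1$ is noncentral and conjugate to $y_1^2$, so it has order three. There is exactly one orbit of such solutions, that of $(x,y_1)=(j,e^{2\pi i/3})$. It is transverse: varying $x$ spans $\C j$, and varying $y_1$ in $T$ spans $\mathbb Ri$. So $\nu(w)=\pm1$. The sign is independent of $k$, since the equations $y_i=1$ cancel the remaining variables. Hence $\psi(1)=2\varepsilon$.
\end{proof}

\section{The invariant $\ls$}

\begin{definition}
For any homology $S^1\times S^3$, we set $\ls(X)=\frac14\big(\nu(X)-\varepsilon\alpha(X)\big)$.
\end{definition}

\begin{theorem}\label{main}
(1) If $X$ is admissible, then $\ls(X)=\lfo(X)-\frac\varepsilon4\alpha(X)$.\\
(2) If there is a ribbon homology cobordism from $X$ to $X'$, then $\ls(X)=\ls(X')$.\\
(3) If $X$ is a circle sum of $X_1$ and $X_2$, then $\ls(X)=\ls(X_1)+\ls(X_2)$.
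\end{theorem}
\begin{proof}
(1) is Proposition \ref{tame}.

(2) The cobordism $W$ has the same number $k$ of $1$- and $2$-handles. So $X'=M_\gamma$, where $M=X\#k(S^1\times S^3)$. The $\gamma_i$ are words in $\pi_1X$ and free generators $y_1,\dots,y_k$, and their matrix of exponent sums in $y$ is unimodular. Let $w_i\in\mathsf F$ be obtained from $\gamma_i$ by abelianizing $\pi_1X$ to $\langle x\rangle$. After an automorphism of $\mathsf F$ fixing $x$, we may assume $w_i\in[\mathsf F,\mathsf F]y_i$.

The chain complex of $(\widetilde W,\widetilde X)$ is given by the injective matrix $A(t)$, in degrees $2$ and $1$. Also $\pi_1W=\pi_1X'$. Hence $\Delta_{X'}=\Delta_X\det A$, and
\begin{equation}\label{alex}\alpha(X')=\alpha(X)+\alpha(\det A).\end{equation}

On $\#^k(S^1\times S^3)$ every flat connection has $H^2(\mathrm{ad})=0$, so its model is transverse with zero set $G^k$. By Propositions \ref{surgery} and \ref{sum}, $\M(X')$ is equivalent to
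\[(u,y)\longmapsto\big(s(u),\ \log\gamma(u,y)\big)\]
over $\B\times G^k$, where $s$ is equivalent to $\M(X)$. Along the reducible zeros, the operator of this model is block triangular, with diagonal blocks $D_\theta$ and $A(e^{2i\theta})$. So the direct sum of preferred corrections for $s$ and for $w$ is preferred. We perturb the two components accordingly, the second by a function of $(x(u),y)$. We may assume that the perturbed $s$ is transverse. Its zero set is then $G$ together with finitely many free orbits, whose signs add up to $\nu(X)$.

Over $G$, the remaining equation is the perturbed word map, which contributes $\nu(w)$. Over a free orbit, the quotient by $SO(3)$ is $G^k$, and the contribution is the sign of the orbit times the degree of $y\mapsto\gamma(u,y)$. As $G$ is connected, we can deform the constants in these words to $1$. The degree is therefore the determinant of the exponent matrix \cite{gr}, which is $1$. Thus $\nu(X')=\nu(X)+\nu(w)$. Proposition \ref{word} and (\ref{alex}) give the result.

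(3) By Propositions \ref{surgery} and \ref{sum}, $\M(X)$ is equivalent to $(s_1,s_2,\log x_1x_2^{-1})$, with $s_i$ equivalent to $\M(X_i)$. Along the reducible zeros its operator is block triangular. The blocks are those of $s_1$ and $s_2$, and an invertible block for the relative rotation. So we may again use transverse preferred perturbations of $s_1$ and $s_2$, with zero sets $G\sqcup Z_i$.

On $(G\sqcup Z_1)\times G$, the equation $x_1=x_2$ transversely cuts out a copy of $G\sqcup Z_1$. Its orientation is fixed by that of the diagonal $G$, so $Z_1\times G$ contributes $\nu(X_1)$. Likewise $G\times Z_2$ contributes $\nu(X_2)$. A pair of free orbits contributes, up to sign, the degree of a map $SO(3)\to G$, $g\mapsto x_1gx_2^{-1}g^{-1}$. This map is not surjective, so the degree is zero. Hence $\nu$ is additive. So is $\alpha$, because $\pi_1X=\pi_1X_1*_{\Z}\pi_1X_2$ gives $\Delta_X=\Delta_{X_1}\Delta_{X_2}$.
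\end{proof}

\section{Applications and computational examples}

Let $K$ be a knot in an integral homology sphere $Y$, and let $X_n(Y,K)$ be the mapping torus of the covering transformation of its $n$-fold cyclic branched cover. Assume that this cover is a rational homology sphere, so that $\Delta_{X_n(Y,K)}=1$. Lin, Ruberman and Saveliev \cite{lrs2} computed $\lfo$ in this case; see also \cite{ma}. By Theorem \ref{main}(1), their formula reads
\begin{equation}\label{lrs}
\ls\big(X_n(Y,K)\big)=n\lambda(Y)+\frac18\sum_{m=1}^{n-1}\mathrm{sign}^{m/n}(Y,K),
\end{equation}
where $\lambda$ is the Casson invariant and $\mathrm{sign}^{m/n}$ is the Tristram--Levine signature. The case $n=1$ is $S^1\times Y$.

\subsection{$2$-knots}

\begin{theorem}\label{knots}
$\ls$ is a homomorphism from the $0$-concordance monoid onto $\frac14\Z$. In particular, it vanishes on ribbon $2$-knots.
\end{theorem}
\begin{proof}
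By Sunukjian \cite{s1} (see also \cite{jo}), $0$-concordance is generated by ribbon concordances, that is, concordances with critical points of index $0$ and $1$ only. The exterior of such a concordance is built with $1$- and $2$-handles. Gluing in $S^1\times D^3\times[0,1]$ gives a ribbon homology cobordism between the two surgeries. Surgery on a connected sum is a circle sum of the surgeries, along meridians. So $\ls$ is a homomorphism by Theorem \ref{main}.

By Zeeman \cite{ze}, surgery on the $n$-twist spin of $K\subset S^3$ is $X_n(S^3,K)$, for suitable orientations. For $n=2$, formula (\ref{lrs}) gives $\frac18\mathrm{sign}(K)$. Every even integer is the signature of a knot, which proves surjectivity.
\end{proof}

\begin{remark}\label{ex}
The $7$-twist spin of the $(2,5)$ torus knot is fibred by the punctured Brieskorn sphere $\Sigma(2,5,7)$, which bounds a contractible manifold. So its Alexander module is trivial, and it has a Seifert solid which is trivial in the homology cobordism group. The six signatures in (\ref{lrs}) are $\pm(2,2,4,4,2,2)$, so $\ls=\pm2$. No positive multiple of this $2$-knot is $0$-concordant to the unknot.
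\end{remark}

\subsection{Doubles and orientation reversal}

\begin{theorem}\label{doubles}
(1) Let $V$ be a $4$-manifold with the homology of a circle and only handles of index at most $2$, and let $X$ be its double. Then $\ls(X)=0$. If $X$ is admissible, then
\[\lfo(X)=\frac\varepsilon4\Big(\frac{\Delta_X'(1)}{\Delta_X(1)}-z(\Delta_X)\Big).\]
(2) Suppose that $X$ is ribbon equivalent to an iterated circle sum of manifolds $X_n(Y,K)$ as in (\ref{lrs}). Then $\ls(-X)=-\ls(X)$.

In particular, the Ruberman--Saveliev conjecture holds for every $\Z[\Z]$-homology $S^1\times S^3$ of either kind.
\end{theorem}
\begin{proof}
(1) We have $X=\partial(V\times[0,1])$. After adding a cancelling pair of handles and sliding, we may assume that one $1$-handle represents $t$. Removing a neighbourhood of the corresponding circle leaves a ribbon homology cobordism from $S^1\times S^3$ to $X$. Since $\ls(S^1\times S^3)=0$, Theorem \ref{main} gives both claims.

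(2) The right hand side of (\ref{lrs}) changes sign with the orientation of $Y$. Reversing orientations preserves ribbon homology cobordisms and circle sums, so the claim follows from Theorem \ref{main}.

For a $\Z[\Z]$-homology $S^1\times S^3$ we have $\ls=\lfo$. If $X$ is diffeomorphic to $-X$ by a map fixing $t$, then (1) or (2) gives $\lfo(X)=0$.
\end{proof}

\begin{remark}
Let $V$ realize the presentation $\langle x,y\mid xy^mx^{-1}=y^{m+1}\rangle$, $m\geq1$. Then $\Delta_X=m+1-mt$, so the double $X$ is admissible and $|\lfo(X)|=m/4$. This matches its $m$ conjugacy classes of irreducible representations, all binary dihedral. So the correction by $\alpha$ is necessary for antisymmetry under orientation reversal.
\end{remark}

\section{Appendix}

\subsection{Broken connections}
A \emph{broken connection} on $N=N_1\cup_\Sigma N_2$ is a pair of $L^2_l$ connections with equal pull-backs to $\Sigma$. A broken gauge transformation is a pair of $L^2_{l+1}$ gauge transformations agreeing on $\Sigma$. No matching condition is imposed on self-dual forms.

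\begin{lemma}\label{broken}
The sections $F^+$ over ordinary and over broken connections, modulo based gauge, are related by step (b). Their linearizations have the same kernels and cokernels over $\mathcal C$.
\end{lemma}
\begin{proof}
The boundary terms in the two Chern--Weil identities cancel. So broken solutions are flat, and are classified by holonomy. In the sequence $\Omega^0\to\Omega^1\to\Omega^+$, the quotient of the broken forms by the ordinary ones records the jumps of normal derivatives along $\Sigma$. It suffices to show that the resulting sequence of jumps is short exact.

Write $u=b+c\,d\sigma$ in the collar, so that $d^+u$ corresponds to $\partial_\sigma b-dc\pm*db$. The jumps of $\partial_\sigma^jc$, $0\leq j\leq l-1$, are removed by unique jumps of $\partial_\sigma^{j+1}\xi$ for a $0$-form $\xi$. As $b$ itself has no jump, the jumps of $\partial_\sigma^{j+1}b$, $0\leq j\leq l-2$, then correspond bijectively to those of $\partial_\sigma^jd^+u$, by induction on $j$. The Sobolev orders agree by the trace theorem. So a slice for the broken gauge action is obtained from an ordinary slice by adding a space of forms, supported in the collar, which $d^+$ maps isomorphically onto the jumps of self-dual forms.
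\end{proof}

\subsection{The spectral boundary condition}
We recall the following form of the Atiyah--Patodi--Singer theory \cite{aps}; see Khandhawit \cite{kh} for this choice of gauge.

\begin{lemma}\label{aps}
Let $A$ be a connection on $N_1$ which vanishes near $\Sigma$. Consider $1$-forms $u$ with coclosed boundary value $h+b_++b_-$, in a slice for the gauge transformations which are trivial on $\Sigma$. Then $u\mapsto(d_A^+u,b_-)$ is Fredholm, and
\[\|b_+\|_{L^2_{l-1/2}}\leq C\big(\|d_A^+u\|_{L^2_{l-1}}+\|u\|_{L^2_{l-1}}\big).\]
For $A=0$, its cokernel consists of the $L^2$ self-dual harmonic forms on the cylindrical completion of $N_1$, and has dimension $3b^+(N_1)$. The same holds on $N_2$, with $b_+$ and $b_-$ exchanged.
\end{lemma}

\end{document}
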